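# Threshold Disorder and the Limit-Cycle Repertoire of Large Random Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of random synchronous asymmetric neural networks suggest that threshold disorder yields many complex limit cycles only between two critical amplitudes. We prove results for large networks that cover every limit cycle, whatever its period. We find the distribution of firing rates on each cycle, and from it the exact critical disorder at which cycles become distinguishable by their firing rates. For Gaussian weights we find the exponential rate of the probability that two threshold draws have any cycle in common. The whole repertoire is replaced once the disorder exceeds $(\ln N)/N$ by a diverging factor, and this scale is optimal up to the logarithm. From there up to any fixed amplitude, the mean volatility has the largest possible order, so no upper critical amplitude remains in the limit.

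## 1 Introduction

A random synchronous asymmetric neural network (RSANN) usually settles on one of a few limit cycles (Amari (1974)). McGuire, Bohr, Clark, Haschke, Pershing & Rafelski (2002) enlarged this repertoire by redrawing the thresholds with relative amplitude $\varepsilon$. At $N=50$ neurons they observed high *volatility*, meaning many different cycles with many active neurons, between $\varepsilon_1\sim10^{-2}$ and $\varepsilon_2\approx0.5$. They left open a theory of this window and its scaling with $N$.

Mean-field maps for such networks go back to Amari (1974) and Derrida & Pomeau (1986). Cessac (1995) and van Vreeswijk & Sompolinsky (1998) included random thresholds, and the firing probability in Eq. (4) has the form that these theories predict. The rigorous limits of Ben Arous & Guionnet (1995), Moynot & Samuelides (2002) and Touboul (2026) concern fixed time horizons. Mean numbers of cycles of fixed period were computed by Schreckenberg (1992) and Hwang et al. (2019). Typical cycles, however, are believed to be exponentially long, and have been treated by Markovian approximations (Bastolla & Parisi (1997), Toyoizumi & Huang (2015)).

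Section 2 defines the model and develops estimates that hold on all cycles at once. Sections 3.1 and 3.2 give the limiting eligibility and the exact $\varepsilon_1$ for the ensemble and comparison rule of McGuire et al. Our main result is in Section 3.3. For Gaussian weights and bounded $\varepsilon\gg(\ln N)/N$, two threshold draws share a limit cycle with probability
$$\exp[-(1+o(1))NI(\varepsilon)],$$
where $I$ is explicit and $I(\varepsilon)\sim2\pi^{-3/2}\varepsilon$ for small $\varepsilon$. Section 3.4 deduces the volatility.

## 2 Random asymmetric networks with threshold disorder

Neuron $i$ fires when $\sum_jw_{ij}x_j>\frac12(1+\varepsilon\xi_i)\sum_jw_{ij}$, where $x_j\in\{0,1\}$ and the $\xi_i$ are independent standard Gaussians. With $s=2x-1$ the update is
$$F(s)_i=\operatorname{sgn}\sum_jw_{ij}(s_j-\varepsilon\xi_i).\tag{1}$$
Each *trial* draws a new $\xi$ and keeps $W=(w_{ij})$. We use two ensembles.

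- **U**, that of McGuire et al. Each neuron has $M=\lfloor\kappa N\rfloor$ inputs, $0<\kappa<1$, chosen uniformly among the other neurons. Its weights are independent and uniform on $[-1,1]$.
- **G**. All $N^2$ weights are independent $\mathcal N(0,1/N)$.

Write $\langle s,s'\rangle=s\cdot s'/N$ for the overlap, $m(s)=\langle s,\mathbf 1\rangle$ for the magnetization, and $\rho(s,s')$ for the fraction of differing neurons. Entropy, binary entropy and relative entropy are $H$, $h$ and $\mathrm{KL}$. The positive constants $c,C$ may change from line to line. Unless stated otherwise, $\varepsilon>0$ is fixed.

### 2.1 Limit-cycle comparison

The *fingerprint* of a cycle is its vector $\bar x$ of time-averaged firing rates. Under the *tolerance rule* of McGuire et al., two cycles differ if
$$d=\frac1N\sum_i|\bar x_i-\bar x_i'|$$
exceeds a tolerance $d_{\max}$. Under the *exact rule*, they differ unless they are the same cyclic sequence of states.

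### 2.2 Counting trajectories

Let $X$ be a $k$-tuple of states, each assigned to one of two trials, and let $F$ act entrywise. The *type* $\pi(X)$ is the empirical law, over neurons, of the pattern $\sigma\in A=\{\pm1\}^k$.

Given a law $\pi$, let $(\zeta,Z_1,\dots,Z_k)$ be centered Gaussian with the second moments of $(1,\sigma)$. Define $T\pi$ as the law of $(\operatorname{sgn}(Z_b-\varepsilon\xi^{(b)}\zeta))_{b\le k}$, using one independent standard Gaussian $\xi^{(b)}$ per trial. The map $T$ is continuous and commutes with deleting or repeating entries.

For a path $(X,FX,\dots,F^\ell X)$ of type $\pi$, with patterns $\sigma_0,\dots,\sigma_\ell\in A$, put
$$S(\pi)=H(\sigma_0\mid\sigma_1,\dots,\sigma_\ell)-\mathrm{KL}(\pi_{1..\ell}\,\|\,T_N\pi_{0..\ell-1}).\tag{2}$$

**Lemma 1.** *There are maps $T_N$, converging uniformly to $T$ for each fixed tuple size, and a constant $a\in(0,1)$, such that:*

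*(i) With probability tending to one, for all $k\ell\le\frac1{20}\log_2N$ and all $\pi$, at most $\exp(NS(\pi)+N^{0.47})$ tuples have path type $\pi$.*

*(ii) Under $T_N$, two entries of the same trial at distance $\rho$ give different outputs with probability at least $2a\sqrt\rho$.*

*In G we have $T_N=T$, the outputs in (ii) also agree with probability at least $2a\sqrt{1-\rho}$, and all bounds are uniform for bounded $\varepsilon$.*

*Proof for G.* The outputs of different neurons on a given tuple are independent with law $T\pi$. At most $e^{NH(\pi)}$ arrays have type $\pi$, so the expected count is at most $e^{NS(\pi)}$. There are $\exp(O(N^{0.1}\ln N))$ types and assignments, and Markov's inequality gives (i).

Given $\xi_i$, the probability in (ii) is the angle between $s-\varepsilon\xi_i\mathbf 1$ and $s'-\varepsilon\xi_i\mathbf 1$, divided by $\pi$. If $|\varepsilon\xi_i|\le\frac12$, their entries have modulus in $[\frac12,\frac32]$ and opposite signs at $\rho N$ places. The angle is then at least $\frac23\sqrt\rho$. Negating one vector gives the bound for agreement.

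*Proof for U.* Let $j=k\ell$, and let $n_\sigma$ neurons have input pattern $\sigma\in\{\pm1\}^j$. Let $\bar T$ be the output law when the $M$ inputs are drawn from all $N$ neurons, $\nu_\sigma$ of them with pattern $\sigma$. For fixed $j$ the central limit theorem gives $\bar T\to T$ uniformly. A neuron of pattern $\sigma$ excludes itself, so it produces output $o$ with probability
$$T_\sigma(o)=\frac{E[1_o(1-\nu_\sigma/n_\sigma)]}{1-M/N}=\bar T(o)-\frac{\operatorname{Cov}(1_o,\nu_\sigma)}{(1-M/N)n_\sigma}.$$

Replacing $r$ inputs changes a given sign with probability at most $C\sqrt{r/N}\ln N$. Indeed, for $r\le M/2$ the retained sum has density at most $C/(\sqrt N\,|1-|\varepsilon\xi||)$, and the change has standard deviation at most $(1+|\varepsilon\xi|)\sqrt r$. Truncate the product at 1 and integrate over $\xi$.

Samples conditioned on two values of $\nu_\sigma$ that differ by $r$ can be coupled to differ in $r$ inputs. Since $\operatorname{Var}\nu_\sigma\le n_\sigma$, we obtain
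$$|T_\sigma(o)-\bar T(o)|\le Cj\,n_\sigma^{-1/4}N^{-1/2}\ln N.$$
This is at most $\beta=N^{-3/5}\ln^3N$ when $n_\sigma\ge N^{2/5}$. At most $N^{0.45}$ neurons have rarer patterns, and for them $T_\sigma\le C\bar T$. Set $T_N=(\bar T+\beta)/(1+2^j\beta)$. Replacing each neuron's law by $T_N$ costs a total factor of at most $\exp(N^{0.46})$, and (i) follows as before.

For (ii) it suffices to treat $\bar T$, and $\rho>\frac12$ follows from the Gaussian bound. For $0<\rho\le\frac12$ write the two fields as $U\pm V$, where $V=\sum w_{ij}s_j$ over the differing neurons. We have $EV^2=\rho M/3$ and $EV^4\le C(EV^2)^2$. By the Paley–Zygmund inequality, $|V|\ge c\sqrt{\rho N}$ with probability at least $c$.

One of the two agreeing patterns covers at least $N/4$ neurons. Let $U_0$ be the sum of its weights. With probability at least $c$, the bound on $V$ holds, $|\varepsilon\xi|\le\frac12$, $U_0$ has at least $M/5$ terms, and the rest of $U$ is $O(\sqrt N)$. The local limit theorem for $U_0$ then gives $|U|<|V|$ with conditional probability at least $c\sqrt\rho$. ∎

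### 2.3 Near-returns on a limit cycle

**Lemma 2.** *There is $\rho_*>0$ such that, on the event of Lemma 1, the following hold uniformly over all cycles $(s_t)$, of any period $L$. Put $\ell=\lfloor\frac1{20}\log_2N\rfloor$.*

*(i) If $\tau\le\ell/2$ and $L\nmid\tau$, the fraction of times with $\rho(s_t,s_{t+\tau})\le\rho_*$ is at most $\beta_N=O(\ln\ln N/\ln N)$.*

*(ii) A ball of radius $\rho_*/2$ that contains two states of the cycle contains only $o(L)$ of them.*

*Proof.* Put $\rho_t=\rho(s_t,s_{t+\tau})\ge1/N$ and suppose $\rho_0\le\rho_*$. For small $\rho_*\le a^2/4$, Lemma 1(i) bounds the divergence in (2) by
$$h(\rho_0)+N^{-0.53}<a\sqrt{\rho_0}/4.$$
An event of reference probability $g$ and actual frequency at most $g/2$ forces a divergence of at least $g/8$. By Lemma 1(ii), $\rho_t\ge\rho_0$ therefore implies $\rho_{t+1}>a\sqrt{\rho_t}\ge\rho_0$, as long as $t+1\le\ell/2$. By induction $\rho_t\ge a^2N^{-2^{-t}}$. This exceeds $\rho_*$ for $\log_2\log_2N\le t\le\ell/2$, which proves (i).

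Suppose the ball is visited $b\ge2$ times per period. At least $b/2$ gaps between visits have length at most $2L/b$, and none is divisible by $L$. Either $2L/b>\ell/2$, or (i) gives $b/2\le(2L/b)L\beta_N$. In both cases $b/L\to0$. ∎

### 2.4 Averages over a limit cycle

**Lemma 3.** *Fix $k$. On the event of Lemma 1, the mean of $\|\pi(FX)-T\pi(X)\|_1$ tends to zero uniformly over all $F$-invariant laws of the $k$-tuple $X$.*

*Proof.* Otherwise there is a sequence of networks satisfying Lemma 1(i), each with a periodic orbit on which this mean is at least some $\eta>0$. Start the orbit just after a minimum of the centered partial sums, so that all forward averages are at least $\eta$. Along a subsequence the path types converge to the law $P$ of an $A$-valued process $(\sigma_t^0)_{t\ge0}$. Let $\chi(\sigma)$ be the indicator vector of a pattern, and let $\rightharpoonup$ denote weak convergence in $L^2(P)$.

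*Step 1: resampled copies.* Let each of $\mu^1,\mu^2,\dots$ be a finite convex combination of the $\chi(\sigma_t^0)$, $t\ge1$. Put $h_n=E\,H(\mu^n)$. In each network draw independent tuples $X^n$, sampling each neuron independently from $\mu^n$ evaluated on that neuron's path.

With probability tending to one, the sample $(X^1,\dots,X^r)$ has probability $\exp(-N\sum_{n\le r}h_n+o(N))$. By Lemma 1(i), the path of $(X,X^1,\dots,X^r)$ of any fixed length then has $S\ge\sum_{n\le r}h_n-o(1)$, with probability tending to one. Likewise the path of $X^n$ alone has $S\ge h_n-o(1)$.

Fix samples that satisfy these countably many conditions and the law of large numbers, and pass to a subsequence. This extends $P$ to an array $(\sigma_t^n)_{n,t\ge0}$. By semicontinuity the array obeys the same inequalities, with $T$ in place of $T_N$.

Define a reference law $P^*$ for all variables except $\sigma_0^0$. The variables with $t\ge1$ have law $TP$, shifted by one time step. Given them, the $\sigma_0^n$ are independent with laws $\mu^n$. On sufficiently long finite subarrays, the joint inequality gives
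$$\mathrm{KL}(P\|P^*)\le H(\sigma_0^0\mid\text{the other variables})\le\ln|A|.$$
Hence $P\ll P^*$ on the whole array. This has the following consequence for uniformly bounded $f_j$ not involving $\sigma_0^0$:
$$\lim_i\lim_jE^*(f_i\cdot f_j)=0\quad\Longrightarrow\quad f_j\rightharpoonup0.\tag{3}$$
Indeed, every subsequence has a further subsequence whose Cesàro means vanish in $L^2(P^*)$. They then vanish in $P$-probability, and so in $L^2(P)$.

*Step 2: the update is weakly continuous.* For an index $u=(n,t)$ write $\chi_u=\chi(\sigma_t^n)$ and $u^+=(n,t+1)$. Suppose $\chi_{u_j}\rightharpoonup\mu$ and $\chi_{v_j}\rightharpoonup\mu$. The joint laws at $(u_i,u_j)$, $(u_i,v_j)$, $(v_i,u_j)$ and $(v_i,v_j)$ all have iterated limit $E[\mu\otimes\mu]$. By continuity of $T$, (3) applies to $f_j=\chi_{u_j^+}-\chi_{v_j^+}$.

Thus $\chi_u\mapsto\chi_{u^+}$ extends to a continuous map $\Psi$ on the weak closure, which is compact and metrizable. The same argument applies to pairs of indices. Taking limits in one factor at a time gives $\Psi(\mu\otimes\mu')=\Psi\mu\otimes\Psi\mu'$.

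*Step 3: a recurrent point.* Apply Steps 1 and 2 with no copies. The continuous function $b(\mu)=\|E\Psi\mu-TE\mu\|_1$ has forward averages at least $\eta$ along the orbit $\chi(\sigma_t^0)$. The Krylov–Bogolyubov and Poincaré theorems give a recurrent limit point $\mu$ of this orbit with $b(\mu)>0$. By Mazur's lemma choose convex combinations $\mu^n\to\mu$ in $L^2$, and add the corresponding copies. Put $\mu_t=\Psi^t\mu$.

*Step 4: contradiction.* By (3), $\chi(\sigma_0^n)\rightharpoonup\mu$, so $\chi(\sigma_t^n)\rightharpoonup\mu_t$. For $\tau\ge1$, the variables $(\chi(\sigma_0^n)-\mu^n)\otimes\chi(\sigma_\tau^n)$ are orthogonal under $P^*$. Hence (3) gives $\chi(\sigma_0^n)\otimes\chi(\sigma_\tau^n)\rightharpoonup\mu\otimes\mu_\tau$. Applying $\Psi$ repeatedly,
$$\chi(\sigma_t^n)\otimes\chi(\sigma_{t'}^n)\rightharpoonup\mu_t\otimes\mu_{t'}\qquad(t\ne t').$$

Fix $\gamma>0$. Recurrence and the Banach–Saks theorem give a finite set of at least $\gamma^{-4}$ positive times over which the average of $\mu_t$ is within $\gamma^2$ of $\mu$. Let $B^n$ be the average of $\chi(\sigma_t^n)$ over these times. The last display gives $\limsup_n\|B^n-\mu^n\|_{L^2}\le2\gamma^2$.

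Predict $\sigma_0^n$ by the law $(B^n+\gamma)/(1+|A|\gamma)$. Conditional entropy is at most cross-entropy, so for $\ell$ beyond the chosen times,
$$H(\sigma_0^n\mid\sigma_1^n,\dots,\sigma_\ell^n)\le h_n+(|A|+2)\gamma+o_n(1).$$
Since $S\ge h_n$, the divergence in (2) for this copy is at most $(|A|+2)\gamma+o_n(1)$. Pinsker's inequality for its first step gives $b(\mu)^2\le2(|A|+2)\gamma$. As $\gamma$ is arbitrary, $b(\mu)=0$, a contradiction. ∎

## 3 Performance of large networks

### 3.1 Eligibility

The eligibility of a cycle is $e=-N^{-1}\sum_i\bar x_i\ln\bar x_i$. To compute it we need the action of $T$ on an overlap $r$ at zero magnetization. Within one trial this is
$$\varphi(r)=\frac2\pi E\arcsin\frac{r+\varepsilon^2\xi^2}{1+\varepsilon^2\xi^2}.$$
Let $c_n(\theta)$ be the normalized Hermite coefficients of $\operatorname{sgn}(\cdot-\theta)$. Then $\varphi(r)=\sum_nb_nr^n$, where $b_n=E\,c_n(\varepsilon\xi\zeta)^2$, $b_0>0$ and $\sum_nb_n=1$. Also $\varphi'(1)=\infty$. Thus $\varphi(r)>r$ on $[-1,0]$. By convexity its only fixed points are $1$ and one number $q\in(0,1)$, with $\varphi'(q)<1$.

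Between trials the map is $\psi(r)=\sum_nE\big[E(c_n(\varepsilon\xi\zeta)\mid\zeta)^2\big]r^n$. Its even coefficients vanish by symmetry, and $\psi(1)<1$. Its only fixed point is therefore $0$. Both maps are increasing.

With $z,z',\xi,\xi',\zeta$ independent standard Gaussians and $\Phi$ their distribution function, put
$$p=\Phi\Big(\frac{\sqrt q\,z-\varepsilon\xi\zeta}{\sqrt{1-q}}\Big),\qquad p'=\Phi\Big(\frac{\sqrt q\,z'-\varepsilon\xi'\zeta}{\sqrt{1-q}}\Big).\tag{4}$$
Given these, let $Y_L=\mathrm{Bin}(L,p)/L$ and $Y'_{L'}=\mathrm{Bin}(L',p')/L'$ be independent.

**Theorem 1.** *In either ensemble, take one cycle from each of two trials, with periods $L$ and $L'$. The Prokhorov distance between the empirical law of $(\bar x_i,\bar x_i')$ and the law of $(Y_L,Y'_{L'})$ tends to zero in probability, uniformly over the choice of cycles. In particular, every cycle has*
$$e=E[-Y_L\ln Y_L]+o(1)\ge\frac{1-q}4\Big(1-\frac1L\Big)-o(1).$$

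*Proof.* Work on the event of Lemma 1, along a subsequence on which each period is constant or diverges. Let $X$ consist of $k$ independent uniform samples from the first cycle and $k'$ from the second. Its law is invariant.

Every $T\pi$ has zero magnetizations, so by Lemma 3 those of $X$ tend to zero. By the same lemma, any limit law of an overlap is invariant under $\varphi$ or $\psi$. An invariant law of an increasing continuous map is carried by its fixed points. Lemma 2(ii) excludes the value 1 for distinct states of one cycle. Distinct samples therefore have limiting overlap $q$ within a cycle and $0$ between the cycles.

For these overlaps, $T$ makes distinct states fire conditionally independently, with the probabilities (4). Finally,
$$\frac1N\sum_i(2\bar x_i-1)^k(2\bar x_i'-1)^{k'}$$
is the mean product of all coordinates under $\pi(FX)$. By Lemma 3 it equals $E(2Y_L-1)^k(2Y'_{L'}-1)^{k'}+o(1)$. Moments determine laws on $[0,1]^2$. The inequality follows from $-y\ln y\ge y(1-y)$ and $E(2p-1)^2=\varphi(q)=q$. ∎

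### 3.2 Diversity

Run $K$ trials, and let $P(\alpha)$ be the fraction that end in cycle class $\alpha$. The diversity is $\mathcal D=-\sum_\alpha P(\alpha)\ln P(\alpha)\le\ln K$. Define
$$\Delta(\varepsilon)=\frac2\pi E\arcsin\sqrt{\frac{q+\varepsilon^2\zeta^2}{2(1+\varepsilon^2\zeta^2)}}.\tag{5}$$

**Theorem 2.** *The function $\Delta$ increases continuously and strictly from $0$ to $\frac12$. Fix $K$ and $d_{\max}\in(0,\frac12)$, and let $\varepsilon_1=\Delta^{-1}(d_{\max})$. In either ensemble, under the tolerance rule, the following hold with probability tending to one.*

*(i) If $\varepsilon>\varepsilon_1$, any two cycles of different trials differ. Thus $\mathcal D=\ln K$ for all initial states.*

*(ii) If $\varepsilon<\varepsilon_1$, any two cycles of different trials with periods above $(d_{\max}-\Delta(\varepsilon))^{-2}$ are similar.*

*Proof.* Given $\zeta$, the variables $p,p'$ have the law of $\Phi(bZ),\Phi(bZ')$, with $Z,Z'$ independent standard Gaussians and $b^2=(q+\varepsilon^2\zeta^2)/(1-q)$. With one more standard Gaussian $g$,
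$$E(|p-p'|\mid\zeta)=E[\operatorname{sgn}(bZ-g)\operatorname{sgn}(Z-Z')]=\frac2\pi\arcsin\frac b{\sqrt{2(1+b^2)}}.$$
Hence $E|p-p'|=\Delta$. Theorem 1, Jensen's inequality and the binomial variance give, uniformly over cycles,
$$\Delta-o(1)\le d\le\Delta+\tfrac12(L^{-1/2}+L'^{-1/2})+o(1).$$
This proves (i) and (ii).

For $r<1$, $\varphi(r)$ increases strictly with $\varepsilon$, from $\frac2\pi\arcsin r$ to 1. So the simple root $q$ increases continuously from 0 to 1. The properties of $\Delta$ follow from (5). ∎

As $\varepsilon\to0$ we have $q\sim2\varepsilon^2/(\pi-2)$, and
$$\frac{\Delta(\varepsilon)}\varepsilon\to\frac{\sqrt2}\pi E\sqrt{\zeta^2+\frac2{\pi-2}}.$$
Jensen's inequality places this slope between $0.69$ and $0.75$. The main tolerance of McGuire et al., $d_{\max}=0.02$, thus gives $\varepsilon_1\approx0.03$, the order they observed. This critical value tends to zero with the tolerance.

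### 3.3 Stability of the repertoire and its dependence on network size

We now use ensemble G and the exact rule, and let $\varepsilon$ depend on $N$. For standard Gaussians $Z,\zeta$ with correlation $m$, let $p_\varepsilon(m)$ be the probability that $Z$ lies between $\varepsilon\xi\zeta$ and $\varepsilon\xi'\zeta$. Put
$$I(\varepsilon)=\min_{|m|\le1}\Big\{\ln2-h\Big(\frac{1+m}2\Big)-\ln(1-p_\varepsilon(m))\Big\}.$$

**Theorem 3.** *Let $\varepsilon$ be bounded and $N\varepsilon/\ln N\to\infty$. Two trials have a common limit cycle, of any period, with probability*
$$\exp[-(1+o(1))NI(\varepsilon)].$$
*Here $I(\varepsilon)>0$, and $I(\varepsilon)\sim2\pi^{-3/2}\varepsilon$ as $\varepsilon\to0$. If instead $N\varepsilon\to0$, this probability stays bounded away from zero.*

We first record a fact about the number $\mathcal Z$ of fixed points in one trial.

**Lemma 4.** *Uniformly for bounded $\varepsilon\ge0$ and large $N$, $P(\mathcal Z=0)\ge P(\mathcal Z\ge2)\ge c$. Also $E\mathcal Z^k\le(N+1)^{2^k}$.*

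*Proof.* Negating a row of $W$ negates that neuron's output, so $E\mathcal Z=1$. Hence $P(\mathcal Z=0)=E(\mathcal Z-1)^+\ge P(\mathcal Z\ge2)$. The expected number of $k$-tuples of fixed points of type $\pi$ is
$$P(\mathrm{Mult}(N,T\pi)=N\pi)\le e^{-N\,\mathrm{KL}(\pi\|T\pi)}.$$
Summing over types gives the moment bound.

Let $\mathcal Z_*$ count fixed points with $s_1=1$, and consider distinct $k$-tuples of them, for $k=2,3$. By Lemma 1, types containing a distance close to 0 or 1 contribute at most $e^{-c\sqrt N}$ in total. Among the remaining types, $T$ has just one fixed point $\pi_*$. It has full support, zero magnetizations and overlaps $q$, with $q=0$ at $\varepsilon=0$.

Near $\pi_*$ the map $T$ is smooth and depends only on magnetizations and overlaps. Its derivative there has eigenvalues $0$ and $\varphi'(q)<1$. So $\mathrm{KL}(\pi\|T\pi)\asymp\|\pi-\pi_*\|^2$ near $\pi_*$, uniformly in $\varepsilon$ by compactness.

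Stirling's formula now shows that the second factorial moment of $\mathcal Z_*$ is at least $c$ and the third is at most $C$. Consequently $j^2P(\mathcal Z_*\ge2)\ge c-C/(j-1)$ for every $j\ge2$. Take $j$ large. ∎

*Proof of Theorem 3.* The idea is that some state of any cycle is described cheaply by its successors. If $n$ successors are needed, the description costs a factor $N^{Cn}$, while each of order $n$ steps is unlikely to be the same in both trials.

*Step 1: common fixed points.* By the row symmetry, their expected number is
$$\Lambda=2^{-N}\sum_s(1-p_\varepsilon(m(s)))^N.$$
The angle formula gives
$$p_\varepsilon(m)=\frac1\pi E\Big|\int_{\varepsilon\xi}^{\varepsilon\xi'}\frac{\sqrt{1-m^2}}{1-2mt+t^2}\,dt\Big|\qquad(|m|<1).$$
This is even in $m$, with second derivative $O(\varepsilon)$ for $|m|\le\frac12$, and $p_\varepsilon(0)\sim2\pi^{-3/2}\varepsilon$. Therefore $p_\varepsilon(m)\ge p_\varepsilon(0)-C\varepsilon m^2$ for all $m$. The entropy term in $I$ is at least $m^2/2$. So $I>0$, and for small $\varepsilon$ the minimum is at $m=0$. Stirling's formula gives $\ln\Lambda=-(1+o(1))NI$.

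By Hölder's inequality and Lemma 4, a common fixed point exists with probability at least $N^{-C_k}\Lambda^{k/(k-1)}$, for every $k\ge2$. This proves the lower bound. If $N\varepsilon\to0$ then $\Lambda\to1$, and the probability is at least $P(\mathcal Z\ge1)-(1-\Lambda)\ge c$.

*Step 2: choosing a starting state.* Measure distances with $\langle\cdot,\cdot\rangle$, so that states are unit vectors. Put $\delta_n=n\ln N/N$. Given a common cycle, let $n\ge1$ be the least integer such that some state $y$ on it satisfies
$$\operatorname{dist}\big(y,\operatorname{span}(\mathbf 1,Fy,\dots,F^ny)\big)\le\delta_n^{2/3}.\tag{6}$$
Then $n\le\lceil N/\ln N\rceil$, however long the cycle is. Put $s_t=F^ty$, and let $r_t$ be the distance from $s_t$ to $\operatorname{span}(\mathbf 1,s_0,\dots,s_{t-1})$.

Suppose $n\ge2$. By minimality, each $s_t$ with $t<n$ is farther than $\delta_{n-1}^{2/3}$ from $\operatorname{span}(\mathbf 1,s_{t+1},\dots,s_{n-1})$. Computing the volume spanned by $\mathbf 1,s_0,\dots,s_{n-1}$ in both orders gives
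$$\prod_{t<n}r_t\ge\delta_{n-1}^{2n/3}.$$
Call $t$ *fresh* if $r_t\ge r_*:=(\delta_n/2)^{4/5}$. Since $r_t\le1$ and $r_*\le\delta_{n-1}^{4/5}<1$, at least $n/6$ times $t<n$ are fresh.

*Step 3: removing the sum over $2^N$ starting states.* Fix $y$ and apply Gram–Schmidt to $\mathbf 1,s_0,\dots,s_n$. Let $\zeta=W\mathbf 1$, and let $g_t$ be $W$ applied to the direction added at time $t$. If $r_t=0$, use an independent standard Gaussian vector instead.

Each direction is determined by $y$, $\xi$ and the earlier columns. By Gaussian conditioning, as in Bolthausen (2014), $\Gamma=(\zeta,g_0,\dots,g_n)$ has independent standard Gaussian entries and is independent of $\xi,\xi'$. In particular its law does not depend on $y$.

The field at time $t$ is
$$u_t=Ws_t=z_t+r_tg_t,$$
where $z_t$ is a combination of earlier columns. All coefficients are determined by the Gram matrix of $\mathbf 1,s_0,\dots,s_t$. Put $\theta_i=\varepsilon\xi_i\zeta_i$, and let $J_i$ be the open interval between $\theta_i$ and $\varepsilon\xi_i'\zeta_i$. On a common cycle, $u_{t,i}\notin J_i$ for all $t$ and $i$.

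Let $\omega$ list the overlaps of $y$ with $\mathbf 1,s_1,\dots,s_n$. It takes at most $(N+1)^{n+1}$ values. From $(\Gamma,\xi,\omega)$ one can compute $u_0,s_1,u_1,\dots,s_n,u_n$ in turn *without knowing $y$*.

Run this computation for an arbitrary $\omega$, aborting if a Gram matrix is not positive semidefinite. Let $B_{n,\omega}$ be the event that it finishes, that all fields avoid the intervals $J_i$, and, when $n\ge2$, that at least $n/6$ times $t<n$ are fresh.

By (6), $y$ must lie within $r=\delta_n^{2/3}$ of a computed subspace of dimension at most $n+1$. The unit ball of that subspace has an $N^{-1/2}$-net of size at most $(3\sqrt N)^{n+1}$. The state $y$ differs from the sign vector of some net point in at most $2r^2N+2$ places. Since $h(x)\le Cx^{3/4}$ and $Nr^{3/2}=n\ln N$, at most $N^{Cn}$ states qualify. Summing over $y$ under the common law of $(\Gamma,\xi,\xi')$ gives
$$P(\text{common cycle})\le\sum_nN^{C_0n}\max_\omega P(B_{n,\omega}).\tag{7}$$

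*Step 4: $P(B_{n,\omega})\le\Lambda$.* Fix a value $m$ for $m(s_1)$. Then $u_1$ is a fixed combination of $\zeta,g_0,g_1$, with unit variance and correlation $m$ with $\zeta$. Negating row $i$ of $\Gamma$ negates $s_{1,i}$ and preserves the event $u_{1,i}\notin J_i$. So the probability that $m(s_1)=m$ and $u_1$ avoids all intervals is at most
$$2^{-N}\binom N{N(1+m)/2}(1-p_\varepsilon(m))^N.$$
These terms sum to $\Lambda$.

*Step 5: for each fixed $b$ and large $N$, $P(B_{n,\omega})\le2N^{-bn}$ for all $n\ge12$.* Let
$$R_t=\sum_iP(u_{t,i}\in J_i\mid\xi,\xi',\zeta,g_0,\dots,g_{t-1}).$$
The conditional probability of avoiding all intervals at time $t$ is at most $e^{-R_t}$. Hence the indicator of avoidance up to time $t$, multiplied by $e^{R_0+\dots+R_t}$, is a supermartingale.

On $B_{n,\omega}$ at least $n/12$ positive times are fresh. It therefore suffices to show that, outside an event of probability $N^{-bn}$, each of them has $R_t\ge12b\ln N$. We distinguish two cases, with $\delta=\delta(b)$ a small constant.

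*Case $\delta_n<\delta$.* We use the relative Vapnik–Chervonenkis inequality (Anthony & Shawe-Taylor (1993)). Take $N$ independent identically distributed samples and a class of sets with growth function $\Pi$. Except with probability $4\Pi(2N)e^{-N\lambda/16}$, every set of probability at least $\lambda$ has empirical frequency at least half its probability.

Apply this to the rows $(\Gamma_i,\xi_i,\xi_i')$ and the sets
$$\{v\cdot\Gamma_i>\theta_i\},\qquad\{v\cdot\Gamma_i<\theta_i\},\qquad\{|v\cdot\Gamma_i-\theta_i|\le r,\ |J_i|\ge\varepsilon\},$$
with $v\in\mathbb R^{n+2}$ and $r>0$. These are half-spaces, and slabs intersected with a fixed set, so $\Pi(2N)\le N^{Cn}$.

The first two sets have probability $\frac12$. The third has probability at least $cr$ whenever $|v|^2+r^2=1$ and the coefficient of $\zeta_i$ has modulus at most $\frac12$. For $r\le\frac12$ this holds because $v\cdot\Gamma_i$ contains a Gaussian of variance at least $\frac12$ independent of $J_i$. For $r>\frac12$, require $\zeta_i$ and that Gaussian to be small, $|\xi_i|\le1$, and $|\xi_i'|$ large.

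Take $\lambda=cr_*$. Since $Nr_*\ge\frac12\delta^{-1/5}n\ln N$, the exceptional probability is at most $N^{-bn}$ for small $\delta$. Outside the exceptional event, the first two sets show that $|m(s_t)|\le\frac12$ for all $t\ge1$. This magnetization is the coefficient of $\zeta$ in $z_t$.

At a fresh time $t\ge1$, at least $cr_tN$ neurons therefore have $|z_{t,i}-\theta_i|\le r_t$ and $|J_i|\ge\varepsilon$. Each contributes at least $c\min(1,\varepsilon/r_t)$ to $R_t$. So
$$R_t\ge cN\min(r_*,\varepsilon)\ge12b\ln N$$
for small $\delta$ and large $N$.

*Case $\delta_n\ge\delta$.* Now $r_*$ is bounded below. Choose $Q$ so large that, except with probability $e^{-2bN}\le N^{-bn}$, we have $\|\Gamma\|_{\rm op}\le Q\sqrt N$, and at least $N/2$ intervals lie in $[-Q,Q]$ and have length at least $\varepsilon/Q$. Then at most $N/4$ neurons have $|z_{t,i}|>2Q$. At a fresh time, at least $N/4$ neurons each contribute $c\varepsilon$. Again $R_t\ge cN\varepsilon\ge12b\ln N$.

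*Step 6: conclusion.* Fix $\eta\in(0,1)$ and take $b=(C_0+1)/\eta$. For $n\ge12$, Steps 4 and 5 give
$$P(B_{n,\omega})\le2\Lambda^{1-\eta}N^{-(C_0+1)n}.$$
For $n<12$ use Step 4 alone. Then (7) is at most $N^C\Lambda^{1-\eta}$. Since $NI(\varepsilon)\gg\ln N$ and $\eta$ is arbitrary, the upper bound follows. ∎

### 3.4 Volatility

The volatility is $\mathcal V=-\sum_\alpha e(\alpha)P(\alpha)\ln P(\alpha)$. It never exceeds $\ln K$.

**Theorem 4.** *Use ensemble G and the exact rule. Let $\varepsilon\le\varepsilon_{\max}$ and $N\varepsilon/\ln N\to\infty$. Let $2\le K\le\exp[(1-\eta)NI(\varepsilon)]$ for a fixed $\eta>0$. However the initial states are chosen, $\mathcal D/\ln K\to1$ in probability, and for large $N$*
$$E\,\mathcal V\ge c\ln K,$$
*where $c>0$ depends only on $\varepsilon_{\max}$.*

*Proof.* By Theorem 3 and a union bound, a given trial shares a cycle with some other trial with probability $o(1)$. A trial that shares none contributes $(\ln K)/K$ to $\mathcal D$. This proves the first claim.

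Neuron $i$ changes state on at most a fraction $2\min(\bar x_i,1-\bar x_i)$ of the steps of a cycle. Also $-x\ln x\ge\frac12\min(x,1-x)$. Lemma 2(i) with $\tau=1$ therefore shows that, with probability tending to one, every cycle of a given trial other than a fixed point has $e\ge\rho_*/8$.

By Lemma 4 the trial has no fixed point with probability at least $c$. So with probability at least $c-o(1)$ it contributes at least $\rho_*(\ln K)/(8K)$ to $\mathcal V$. Sum over trials. ∎

## 4 Discussion

### 4.1 The edges of the volatile window

The lower edge depends on how cycles are compared. At fixed tolerance it converges to $\Delta^{-1}(d_{\max})$, in the sense of Theorem 2. Under the exact rule, complete replacement of the repertoire sets in between the scales $1/N$ and $(\ln N)/N$.

For Gaussian weights there is no upper edge at finite disorder. At every fixed $\varepsilon>0$, one weight matrix gives access to exponentially many cycles, and the mean volatility reaches order $N$. Exponential growth of the repertoire was conjectured by Bohr et al. (1997).

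### 4.2 Conclusions and prospects

Three questions remain open. Theorems 3 and 4 use rotation invariance and are not proved for ensemble U. A factor $\ln N$ separates the two regimes of Theorem 3. Finally, our results describe every cycle but do not determine basin sizes. Theorem 2(ii) therefore gives zero diversity only when the trials end on sufficiently long cycles.
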